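\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{frontmatter}
\title{An elementary approach to Chern-Simons Higgs models on finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a connected finite graph, consider the Chern-Simons Higgs equation
$$\Delta u=\lambda e^u(e^u-1)+f,$$
and let $\overline f$ be the mean of $f$. Li, Sun and Yang showed that it is solvable whenever $\lambda\overline f<0$. For $\lambda\overline f>0$, they showed that it has no solution, at least one, or at least two (one of them a local minimum), according as $|\lambda|$ is below, at, or above a critical value. Their proof relies on the Brouwer degree, existence theorems for the Kazdan-Warner equation, and critical groups. We give a short self-contained proof which uses only finite-dimensional calculus and the flow of a smooth vector field, and which treats both signs of $\lambda$ together. Separately, we obtain their degree formula from a single linear homotopy.
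\end{abstract}
\end{frontmatter}

\section{Introduction}

In the Chern-Simons Higgs theory of Hong, Kim, Pac \cite{HKP} and Jackiw, Weinberg \cite{JW}, self-dual vortices on a flat torus are governed by
\begin{equation}\label{vortex}
\Delta u=\lambda e^u(e^u-1)+4\pi\sum_{i=1}^N\delta_{p_i},\qquad \lambda>0.
\end{equation}
Caffarelli and Yang \cite{CY} found a critical value of $\lambda$ separating existence from nonexistence, and Tarantello \cite{T} obtained two solutions above it. On finite graphs, the critical value for (\ref{vortex}) is due to Huang, Lin and Yau \cite{HLY}, and solvability at that value to Hou and Sun \cite{HS}. For a second solution, see Gao and Hou \cite{GH}.

We first fix the notation. Throughout, $(V,E)$ is a connected finite graph with a measure $\mu:V\to(0,+\infty)$ and edge weights $w_{xy}=w_{yx}>0$. For $u$ in the space $X$ of real functions on $V$, put
$$\Delta u(x)=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}(u(y)-u(x)),\qquad
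\int_Vu\,d\mu=\sum_{x\in V}\mu(x)u(x),\qquad
\overline u=\frac1{|V|}\int_Vu\,d\mu,$$
where $|V|=\int_V1\,d\mu$. We write $\|u\|_\infty=\max_V|u|$ and give $X$ the inner product $\int_Vuv\,d\mu$, with norm $\|\cdot\|_2$. The operator $\Delta$ is symmetric, and
$$\|\nabla u\|_2^2:=\sum_{xy\in E}w_{xy}(u(y)-u(x))^2=-\int_Vu\Delta u\,d\mu,$$
each edge being counted once. Hence the kernel of $\Delta$ consists of the constants, and its range consists of the functions of mean zero. Inequalities between functions are meant at every vertex.

Li, Sun and Yang \cite{LSY} studied, for arbitrary $\lambda\in\mathbb R$ and $f\in X$, the equation
\begin{equation}\label{eq}
\Delta u=\lambda e^u(e^u-1)+f\quad{\rm in}\quad V.
\end{equation}
Its solutions are the zeros of the map
$$F_\lambda(u)=-\Delta u+\lambda e^u(e^u-1)+f,$$
which is the gradient of the functional
$$J_\lambda(u)=\frac12\|\nabla u\|_2^2+\frac\lambda2\int_V(e^u-1)^2d\mu+\int_Vfu\,d\mu.$$
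The purpose of this note is to give simpler proofs of their three theorems on (\ref{eq}). Their separate results on a Chern-Simons Higgs system are not discussed here. The first theorem is an a priori bound.

\begin{theorem}[\cite{LSY}]\label{apriori}
Suppose that $\sigma\in[0,1]$ and that, for some $\Lambda>0$,
\begin{equation}\label{cond}
\Lambda^{-1}\leq|\lambda|\leq\Lambda,\qquad
\Lambda^{-1}\leq\Big|\int_Vf\,d\mu\Big|\leq\Lambda,\qquad \|f\|_\infty\leq\Lambda.
\end{equation}
Then every solution of $\Delta u=\lambda e^u(e^u-\sigma)+f$ satisfies $\|u\|_\infty\leq C$, where $C$ is determined by $\Lambda$ and the graph.
\end{theorem}

Note that (\ref{cond}) holds for some $\Lambda$ as soon as $\lambda\overline f\neq0$. The second theorem gives the Brouwer degree of $F_\lambda$ on the balls $B_R=\{u\in X:\|u\|_\infty<R\}$.

\begin{theorem}[\cite{LSY}]\label{degree}
If $\lambda\overline f\neq0$, then for all sufficiently large $R$,
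$$\deg(F_\lambda,B_R,0)=\begin{cases}\operatorname{sgn}\lambda&\text{if }\lambda\overline f<0,\\ 0&\text{if }\lambda\overline f>0.\end{cases}$$
\end{theorem}

The third is the main result, on existence and multiplicity.

\begin{theorem}[\cite{LSY}]\label{existence}
$(\mathsf a)$ Equation (\ref{eq}) is solvable whenever $\lambda\overline f<0$.

\noindent$(\mathsf b)$ Let $\overline f\neq0$. There is a number $\lambda_c$ with the sign of $\overline f$, satisfying $4|\overline f|\leq|\lambda_c|\leq4\|f\|_\infty$, such that for $\lambda\overline f>0$ equation (\ref{eq}) has
\begin{itemize}
\item no solution if $|\lambda|<|\lambda_c|$;
\item at least one solution if $\lambda=\lambda_c$;
\item at least two solutions, one of them a local minimum of $J_\lambda$, if $|\lambda|>|\lambda_c|$.
\end{itemize}
\end{theorem}

In \cite{LSY}, $\lambda_c$ is called $\Lambda^\ast$ when $\overline f>0$ and $\Lambda_\ast$ when $\overline f<0$. The proof there follows the degree method which Sun and Wang \cite{SW} brought to graphs. Two homotopies lead to a Kazdan-Warner equation with a small source. This is solved by quoting \cite{GLY}, its solution is shown to be unique, and Theorem \ref{degree} follows. Theorem \ref{existence} is then deduced from the degree and its relation to critical groups. The later extensions by Hou and Qiao \cite{HQ}, Wang, Wu and Zhong \cite{WWZ}, Hua, Sun and Wang \cite{HSW}, and Liu, Ge and Wang \cite{LGW} also go through the degree.

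Our proof of Theorem \ref{existence} needs no degree, no homology and no auxiliary nonlinear equation. For $(\mathsf a)$, the point is that the constraint $\int_VF_\lambda(u)\,d\mu=0$ makes $J_\lambda$ coercive and has zero Lagrange multiplier, whatever the sign of $\lambda$. For $(\mathsf b)$, one function $\psi$ with $\lambda F_\lambda(\psi)<0$ yields a local minimum and disconnects a sublevel set of $J_\lambda$. The connectedness of $X$ then forces another solution. For Theorem \ref{degree}, we deform $F_\lambda$ to a map whose zeros are visibly constant.

Several ingredients are borrowed. Section \ref{sec-apriori} condenses the estimate of \cite{LSY}, using the norm equivalence of \cite{SW}. The upper and lower solutions in Section \ref{sec-existence}, and the minimization between them, also come from \cite{LSY}. Minimizing under the integrated equation goes back to \cite{KW} and, for (\ref{vortex}), to \cite{CY,T}; on graphs it is applied to Kazdan-Warner equations in \cite{GLY,LGW}. Starting from the solution at $\lambda_c$ to find a local minimum and then a mountain pass is the scheme of \cite{T}, used on graphs for $\lambda>0$ and Dirac sources in \cite{GH}. Lemma \ref{pass} is a form of the mountain pass theorem \cite{AR}, and we prove it by the known method of flow-invariant sets (see \cite{SH}). Finally, deforming a nonlinearity to its average is the idea of Mawhin's continuation theorem \cite{GM}. None of these results is assumed below.

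Theorems \ref{apriori}, \ref{degree} and \ref{existence} are proved in Sections \ref{sec-apriori}, \ref{sec-degree} and \ref{sec-existence} respectively. Section \ref{sec-existence} does not depend on Section \ref{sec-degree}.

\section{A priori estimate}\label{sec-apriori}

This section proves Theorem \ref{apriori}. We isolate the two estimates involved, since they will be used again.

\begin{lemma}\label{basic}
$(i)$ There is a constant $C_0$, depending only on the graph, such that for all $u\in X$,
$$\|u\|_\infty\leq\big|\max_Vu\big|+C_0\min\big\{\|\nabla u\|_2,\,\|\Delta u\|_\infty\big\}.$$
$(ii)$ Assume (\ref{cond}), and let $u\in X$ and $\sigma\in[0,1]$ satisfy
\begin{equation}\label{integral}
\lambda\int_Ve^u(e^u-\sigma)\,d\mu+\int_Vf\,d\mu=0.
\end{equation}
Then $|\max_Vu|$ is bounded in terms of $\Lambda$ and the graph.
\end{lemma}

\begin{proof}
$(i)$ The seminorms $\max_Vu-\min_Vu$, $\|\nabla u\|_2$ and $\|\Delta u\|_\infty$ vanish exactly on the constants. So they are norms on the finite-dimensional space $X/\mathbb R$, and hence equivalent.

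$(ii)$ Put $M=e^{\max_Vu}$ and $\kappa=\int_Ve^u(e^u-\sigma)\,d\mu$. By (\ref{cond}) and (\ref{integral}), $\Lambda^{-2}\leq|\kappa|\leq\Lambda^2$. Therefore
$$M^2\min_V\mu-|V|M\leq\kappa\leq\Lambda^2,\qquad \Lambda^{-2}\leq|\kappa|\leq|V|(M^2+M).$$
The first chain bounds $M$ from above, and the second keeps it away from $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Integrating the equation gives (\ref{integral}), so $|\max_Vu|$ is bounded by Lemma \ref{basic} $(ii)$. The equation then bounds $\|\Delta u\|_\infty$, and Lemma \ref{basic} $(i)$ bounds $\|u\|_\infty$.
\end{proof}

\section{Topological degree}\label{sec-degree}

For Theorem \ref{degree} we need two basic properties of the Brouwer degree \cite[Chapter 1]{D}. It is constant along a continuous homotopy having no zero on $\partial B_R$. For a smooth map with no zero on $\partial B_R$ and only nondegenerate zeros in $B_R$, it is the sum of the signs of the Jacobian determinants at those zeros.

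\begin{proof}[Proof of Theorem \ref{degree}]
Define
$$G(u)=-\Delta u+\lambda\,\overline{e^{2u}}+\overline f,$$
and suppose that $\sigma F_\lambda(u)+(1-\sigma)G(u)=0$ for some $\sigma\in[0,1]$. Integrating this equation gives exactly (\ref{integral}), so $|\max_Vu|$ is bounded. With $M=e^{\max_Vu}$, the equation also gives $\|\Delta u\|_\infty\leq|\lambda|(M^2+M)+\|f\|_\infty$. By Lemma \ref{basic} $(i)$, $u$ is bounded independently of $\sigma$. Thus $\deg(F_\lambda,B_R,0)=\deg(G,B_R,0)$ for all large $R$.

If $G(u)=0$, then $\Delta u$ is a constant of mean zero, so $\Delta u=0$. Hence the zeros of $G$ are the constants $c$ with $\lambda e^{2c}+\overline f=0$. If $\lambda\overline f>0$ there is none, and the degree is $0$. If $\lambda\overline f<0$ there is exactly one, and
$$DG(c)v=-\Delta v+2\lambda e^{2c}\,\overline v.$$
This operator multiplies constants by $2\lambda e^{2c}$. On the functions of mean zero it equals $-\Delta$, which preserves that subspace and is positive definite on it. So the degree is $\operatorname{sgn}\det DG(c)=\operatorname{sgn}\lambda$.
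\end{proof}

\section{Existence results}\label{sec-existence}

We turn to Theorem \ref{existence}, whose first part takes a single minimization.

\begin{proof}[Proof of Theorem \ref{existence} $(\mathsf a)$]
Let $\kappa=-\lambda^{-1}\int_Vf\,d\mu>0$ and
$$\mathcal N=\Big\{u\in X:\int_Ve^u(e^u-1)\,d\mu=\kappa\Big\}=\Big\{u\in X:\int_VF_\lambda(u)\,d\mu=0\Big\}.$$
This closed set contains a constant function, because $e^t(e^t-1)$ takes every positive value. By Lemma \ref{basic}, there is a constant $C$ such that all $u\in\mathcal N$ satisfy $|\max_Vu|\leq C$ and $\|u\|_\infty\leq C+C_0\|\nabla u\|_2$. In particular the middle term of $J_\lambda$ is bounded on $\mathcal N$, and for some constant $C'$,
$$J_\lambda(u)\geq\frac12\|\nabla u\|_2^2-C'\|\nabla u\|_2-C',\qquad u\in\mathcal N.$$
The sublevel sets of $J_\lambda$ in $\mathcal N$ are therefore compact, and $J_\lambda|_{\mathcal N}$ has a minimum point $u$. The gradient of the constraint at $u$ is $2e^{2u}-e^u$. It is not the zero function, since
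\begin{equation}\label{transversal}
\int_V(2e^{2u}-e^u)\,d\mu=\kappa+\int_Ve^{2u}d\mu>0.
\end{equation}
By the Lagrange multiplier rule, $F_\lambda(u)=\theta(2e^{2u}-e^u)$ for some $\theta\in\mathbb R$. The left side has integral zero, so (\ref{transversal}) gives $\theta=0$. Thus $u$ solves (\ref{eq}).
\end{proof}

\begin{remark}
The same proof solves (\ref{eq}) for every $\lambda\neq0$ when $\overline f=0$, a case not covered in \cite{LSY}; compare \cite[Theorem 1.1(c)]{WWZ}. Here $\kappa=0$ and $0\in\mathcal N$. The upper bound for $\max_Vu$ is unchanged, the constraint forces $\max_Vu\geq0$, and (\ref{transversal}) still holds.
\end{remark}

Part $(\mathsf b)$ rests on two lemmas.

\begin{lemma}\label{pass}
Let $\lambda\overline f\neq0$ and $m\in\mathbb R$. If the set $\{J_\lambda<m\}$ is disconnected, then (\ref{eq}) has a solution $u$ with $J_\lambda(u)\geq m$.
\end{lemma}

\begin{proof}
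Write $\{J_\lambda<m\}=U_1\cup U_2$, with $U_1,U_2$ open, nonempty and disjoint. Consider the flow
$$\dot u=-\frac{F_\lambda(u)}{1+\|F_\lambda(u)\|_2^2},\qquad\text{along which}\qquad
\frac d{dt}J_\lambda(u)=-\frac{\|F_\lambda(u)\|_2^2}{1+\|F_\lambda(u)\|_2^2}.$$
It exists for all time, as the vector field is smooth and bounded. Let $W_i\supset U_i$ be the set of points whose forward trajectory meets $U_i$. These two sets are open, by continuous dependence on the initial point. They are disjoint, because a trajectory entering $U_i$ stays in $\{J_\lambda<m\}$ and hence in $U_i$. Since $X$ is connected, some point lies in neither of them.

The trajectory of that point satisfies $J_\lambda\geq m$ for all $t\geq0$, so $\|F_\lambda\|_2$ cannot stay bounded away from zero along it. This gives $u_k\in X$ with $J_\lambda(u_k)\geq m$ and $F_\lambda(u_k)\to0$. Now $u_k$ solves (\ref{eq}) with $f$ replaced by $f-F_\lambda(u_k)$, which tends to $f$. By Theorem \ref{apriori}, $(u_k)$ is bounded, and any limit point is the required solution.
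\end{proof}

\begin{lemma}\label{two}
Let $\lambda\overline f>0$, and suppose that $\lambda F_\lambda(\psi)<0$ for some $\psi\in X$. Then (\ref{eq}) has at least two solutions, one of which is a local minimum of $J_\lambda$.
\end{lemma}

\begin{proof}
Choose $\varphi$ with $\Delta\varphi=f-\overline f$. For real $t$ with $|t|$ large,
$$F_\lambda(\varphi+t)=\lambda e^{\varphi+t}(e^{\varphi+t}-1)+\overline f$$
has at every vertex the common sign of $\lambda$ and $\overline f$. Take a large $A>0$, and put $(\alpha,\beta)=(\psi,\varphi+A)$ if $\lambda>0$ and $(\alpha,\beta)=(\varphi-A,\psi)$ if $\lambda<0$. In both cases
$$\alpha<\beta,\qquad F_\lambda(\alpha)<0<F_\lambda(\beta).$$

Let $u$ be any minimum point of $J_\lambda$ on the compact box $Q=\{v\in X:\alpha\leq v\leq\beta\}$. If $u(x)=\alpha(x)$ at a vertex $x$, then $u-\alpha$ is smallest at $x$, and so
$$F_\lambda(u)(x)=F_\lambda(\alpha)(x)-\Delta(u-\alpha)(x)<0.$$
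Slightly increasing $u(x)$ would then lower $J_\lambda$ within $Q$, which is impossible. Likewise, $u(x)=\beta(x)$ would give $F_\lambda(u)(x)>0$, and we could lower $J_\lambda$ by decreasing $u(x)$. Hence every minimum point is interior to $Q$. So $u$ is a local minimum of $J_\lambda$ in $X$, thus a solution, and
$$J_\lambda(u)<m:=\min_{\partial Q}J_\lambda.$$

On constant functions, $J_\lambda(t)=|V|\big(\frac\lambda2(e^t-1)^2+\overline f\,t\big)$. This tends to $-\infty$ as $t\to-\infty$ if $\lambda>0$, and as $t\to+\infty$ if $\lambda<0$. Thus $\{J_\lambda<m\}$ meets both the interior and the exterior of $Q$, but not $\partial Q$. It is therefore disconnected, and Lemma \ref{pass} provides a solution $v$ with $J_\lambda(v)\geq m>J_\lambda(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence} $(\mathsf b)$]
Let $S$ be the set of $\lambda$ with $\lambda\overline f>0$ for which (\ref{eq}) is solvable. Since $F_\lambda(\log\frac12)=f-\lambda/4$, Lemma \ref{two} shows that $S$ contains every $\lambda$ with $\lambda\overline f>0$ and $|\lambda|>4\|f\|_\infty$. If $\lambda\in S$ and $u$ is a solution, then averaging (\ref{eq}) gives
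$$0<\overline f/\lambda=\overline{e^u(1-e^u)}\leq\frac14,$$
so $|\lambda|\geq4|\overline f|$. Consequently Theorem \ref{apriori} applies with a single $\Lambda$ along any convergent sequence in $S$. The corresponding solutions have a convergent subsequence, and so $S$ is closed in $\mathbb R$.

Let $\lambda_c$ be the element of $S$ of least absolute value, and let $u_c$ be a solution for $\lambda=\lambda_c$. The bounds on $\lambda_c$ and the first two assertions are now clear. If $\lambda\overline f>0$ and $|\lambda|>|\lambda_c|$, set $\psi=u_c+\log(\lambda_c/\lambda)$. Since $F_{\lambda_c}(u_c)=0$, we get
$$\lambda F_\lambda(\psi)=\lambda\big(F_\lambda(\psi)-F_{\lambda_c}(u_c)\big)=\lambda_c(\lambda_c-\lambda)e^{2u_c}<0,$$
and Lemma \ref{two} gives the third assertion.
\end{proof}

\end{document}
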